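\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{times}

\title[Commuting varieties of quotient singularities]{Motivic classes of commuting varieties of quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newenvironment{primedtheorem}[1]
  {\renewcommand{\thetheorem}{\ref{#1}$'$}%
   \addtocounter{theorem}{-1}%
   \begin{theorem}}
  {\end{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mhat}{\widehat{M}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
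\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\tvec}{\mathbf{t}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\begin{abstract}
We extend the Feit--Fine formula, and its refinement by Jordan type due
to Bryan and Morrison, from the plane to singular surfaces. For every
Kleinian singularity $f=0$ we give a closed formula for the motivic
class of the variety of commuting triples of matrices satisfying $f=0$.
In type $A$ we can also prescribe the Jordan type of the first matrix.
For an arbitrary quotient surface singularity we prove that the class
of the commuting variety is a polynomial in the Lefschetz motive. As an
application we find the motivic classes of the Hilbert schemes of
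points on any surface with rational double points.
\end{abstract}

\maketitle

\section{Introduction}

We write $[V]$ for the class of a complex variety $V$ in the
Grothendieck ring $K_0(Var_\CC)$, and we put
\[
\LL=[\AA^1],\qquad q=\LL^{-1},\qquad (u)_\infty=\prod_{j\geq 0}(1-q^ju).
\]
Our identities hold in $\Mhat$, the completion of
$K_0(Var_\CC)[\LL^{-1}]$ with respect to dimension. This is also where
the proofs of \cite{BM} take place.

The \emph{Jordan type} of a matrix is the partition $\alpha$ formed by
the sizes of all its Jordan blocks. Put
$\tvec^\alpha=t_{\alpha_1}t_{\alpha_2}\cdots$, and let $C(\alpha)$ be
the set of commuting pairs of matrices in which the first has Jordan
type $\alpha$. Bryan and Morrison \cite[Theorem~$1'$]{BM} proved that
\begin{equation}\label{eqn: BM}
\sum_\alpha\frac{[C(\alpha)]}{[\GL(|\alpha|)]}\,\tvec^\alpha
=\prod_{k=1}^\infty\frac{1}{(\LL t_k)_\infty}.
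\end{equation}
At $t_k=t^k$ this is the motivic form of the formula of Feit and Fine
\cite{FF}.

Every finitely generated commutative algebra $R$ has a commuting
variety
\[
C_R(n)=\Hom_{\mathrm{alg}}(R,\End(n)),
\]
and $C_R(n)/\GL(n)$ is the stack of $R$-modules of length $n$. The
Feit--Fine formula is the case $R=\CC[x,y]$, and it determines the class
of this stack for every smooth surface; see \cite{FR}. There are
versions for smooth orbifolds (\cite[Theorem~2]{BM}, \cite{Moz}) and
for several singular curves \cite{Huang,HJ,HJO}. We know of no earlier
formula for a normal surface with a singular point. In this paper we
treat the rings
\[
R=\CC[x,y]^\Gamma,\qquad \Gamma\subset\GL_2(\CC)\text{ finite}.
\]

Suppose first that $\Gamma\subset\SL_2(\CC)$. Then
$R=\CC[X,Y,Z]/(f)$ is a Kleinian singularity, and $C_R(n)$ consists of
the commuting triples that satisfy $f=0$. Let $\Delta$ be the associated
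ADE root system, with rank $r$, root lattice $Q$, Weyl group $W$,
Coxeter number $h$ and half sum of positive roots $\rho$. Roots have
square length $2$. Define an $\Mhat$-linear functional on the group ring
of $Q$ by
\begin{equation}\label{eqn: Phi}
\Phi(e^\mu)=
\begin{cases}
\det(w)\;q^{\frac{(\mu,\mu+2\rho)}{2(h+1)}}
  &\text{if $\mu+\rho\in w\rho+(h+1)Q$ with $w\in W$,}\\
0&\text{if there is no such $w$.}
\end{cases}
\end{equation}
The exponent is an integer, and $w$ is unique because
$0<(\rho,\beta)<h+1$ for all positive roots $\beta$. We apply $\Phi$ to
power series one coefficient at a time. Finally, put
\[
F(u)=\frac{1}{(\LL u)_\infty\,(u)_\infty^{\,r}\,
\prod_{\beta\in\Delta}(ue^\beta)_\infty}.
\]

\begin{theorem}\label{thm: ADE}
For every finite subgroup $\Gamma\subset\SL_2(\CC)$,
\[
\sum_{n=0}^\infty\frac{[C_R(n)]}{[\GL(n)]}\,t^n
=\Phi\Big(\prod_{k=1}^\infty F(t^k)\Big).
\]
\end{theorem}

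In type $A_r$ the index $k$ records the size of a Jordan block. Let
$C_r(\alpha)$ be the set of commuting triples $(X,Y,Z)$ such that
$XY=Z^{r+1}$ and $X$ has Jordan type $\alpha$.

\begin{primedtheorem}{thm: ADE}\label{thm: Jordan}
For every $r\geq 0$,
\[
\sum_\alpha\frac{[C_r(\alpha)]}{[\GL(|\alpha|)]}\,\tvec^\alpha
=\Phi\Big(\prod_{k=1}^\infty F(t_k)\Big).
\]
\end{primedtheorem}

For $r=0$ we have $C_0(\alpha)=C(\alpha)$ and $Q=0$, so that $\Phi$ is
the identity. Thus \eqref{eqn: BM} is the first case of
Theorem~\ref{thm: Jordan}.

The method also applies to Hilbert schemes. Put
\[
\Theta_\Delta(t)=\sum_{\mu\in Q}\Phi(e^\mu)\,(\LL t)^{(\mu,\mu)/2}.
\]

\begin{theorem}\label{thm: Hilb}
Let $\Sigma$ be a quasi-projective surface whose singular points are
rational double points, of types $\Delta_1,\dots,\Delta_s$, and let
$\widetilde\Sigma$ be its minimal resolution. Then
\[
\sum_{n=0}^\infty[\Hilb^n(\Sigma)]\,t^n
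=\prod_{k=1}^\infty(1-\LL^{k-1}t^k)^{-[\widetilde\Sigma]}\;
\prod_{i=1}^s\Theta_{\Delta_i}(t),
\]
where $(1-u)^{-[V]}=\sum_n[\operatorname{Sym}^nV]\,u^n$.
\end{theorem}

Our last result covers all quotient singularities. It requires a
different argument.

\begin{theorem}\label{thm: all}
Let $\Gamma\subset\GL_2(\CC)$ be any finite subgroup. Then $[C_R(n)]$
and $[\Hilb^n(\Spec R)]$ are polynomials in $\LL$ for all $n$. If
$\Gamma$ is generated by $\operatorname{diag}(\zeta,\zeta^a)$, where
$\zeta$ has order $m$ and $a$ is prime to $m$, then the same is true for
the locus in $C_R(n)$ on which $x^m$ has a given Jordan type.
\end{theorem}

Outside $\SL_2$ the proof expresses these polynomials as finite sums,
but it does not give a closed formula. Some hypothesis on the
singularity is needed: for the cone over a smooth plane cubic, already
$[C_R(1)]$ is not a polynomial in $\LL$. We do not know what happens for
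other rational singularities.

\begin{remark}\label{rem: GNS}
At $\LL=1$, Theorem~\ref{thm: Hilb} becomes the formula for the Euler
characteristics of $\Hilb^n(\Sigma)$ that Gyenge, N\'emethi and
Szendr\H{o}i \cite{GNS} proved in types $A$ and $D$ (for type $A$ see
also \cite{Toda}), and that Nakajima \cite{NakEuler} proved in general.
The idea of comparing the singular surface with the orbifold, through
fibres that are Lagrangian quiver varieties, is taken from
\cite{NakEuler}. Our Lemma~\ref{lem: fibre} is a $q$-analogue of the
theorem proved there that standard modules have quantum dimension $1$.
\end{remark}

\section{Equivariant modules and Demazure characters}\label{sec: tools}

In this section we show how to recover the class of any family of
$R$-modules from classes of families of equivariant modules on the plane
(Lemma~\ref{lem: transfer}).

Stacks of finite type with affine stabilizers have classes in $\Mhat$,
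and we use the standard rules for computing them; see \cite{Br}. A
representable morphism that is an equivalence on $\CC$-points preserves
the class. If $G$ is the unit group of a finite-dimensional algebra,
then $G$-torsors are Zariski locally trivial and $[Z/G]=[Z]/[G]$. The
same holds over a base, for a bundle of algebras. If two modules $V'$
and $V''$ have no indecomposable summand in common, then as varieties
\begin{equation}\label{eqn: Aut}
\Aut(V'\oplus V'')=\Aut V'\times\Aut V''\times
\Hom(V',V'')\times\Hom(V'',V').
\end{equation}

Call a class \emph{Tate} if it lies in the subring generated by
$\LL^{\pm1}$ and the elements $(\LL^i-1)^{-1}$. For $G$ as above,
$[G]^{\pm 1}$ is Tate. If the class of a variety is Tate, then it is a
polynomial in $\LL$, as one sees from the Hodge--Deligne polynomial.

Let $S=\CC[x,y]$, let $\Gamma\subset\GL_2(\CC)$ be finite, and let
$R=S^\Gamma$. An \emph{equivariant module} is a finite-dimensional
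$S$-module with a compatible action of $\Gamma$.

\begin{defn}
An equivariant module $N$ is \emph{null} if $N^\Gamma=0$. It is
\emph{generated} if it has no nonzero null quotient, that is, if
$N=S\cdot N^\Gamma$. It is \emph{minimal} if it is generated and has no
nonzero null submodule.
\end{defn}

For a finite-dimensional $R$-module $M$, put $M_!=S\otimes_RM$. Then
$M_!^\Gamma=M$ and $\Hom(M_!,N)=\Hom_R(M,N^\Gamma)$. Let $K(M)$ be the
largest null submodule of $M_!$, and put $M_{!*}=M_!/K(M)$.

\begin{lemma}\label{lem: minimal}
The generated modules $N$ with an isomorphism $N^\Gamma\cong M$ are the
quotients of $M_!$ by the submodules of $K(M)$. The functor
$N\mapsto N^\Gamma$ is an equivalence from minimal modules to
finite-dimensional $R$-modules, with inverse $M\mapsto M_{!*}$.
\end{lemma}

\begin{proof}
The adjoint map $M_!\to N$ is bijective on invariants, so its kernel
$K'$ and its cokernel are null. It is therefore onto exactly when $N$ is
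generated. Null modules are closed under extension, so the largest null
submodule of $M_!/K'$ is $K(M)/K'$. Hence $M_!/K'$ is minimal exactly
when $K'=K(M)$. All these constructions are functorial.
\end{proof}

For the rest of this section let $\Gamma\subset\SL_2(\CC)$. We recall
the McKay correspondence; see \cite{CBH}. The nontrivial irreducible
representations $\sigma_1,\dots,\sigma_r$ of $\Gamma$ are identified
with the simple roots of $\Delta$. We also view them as equivariant
modules killed by $x$ and $y$. The class of an equivariant module $N$ in
the representation ring can be written uniquely as
\[
n\,[\CC\Gamma]-\mu,\qquad n=\dim N^\Gamma,\quad \mu\in Q.
\]
We call $n$ the \emph{degree} and $\mu$ the \emph{weight} of $N$. If $N$
and $N'$ have weights $\mu$ and $\mu'$, the Koszul complex gives
\begin{equation}\label{eqn: CY}
\Ext^2(N,N')\cong\Hom(N',N)^*,\qquad
\sum_{i=0}^2(-1)^i\dim\Ext^i(N,N')=(\mu,\mu').
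\end{equation}
Equivariant modules are equivalent to modules over the preprojective
algebra of the extended Dynkin diagram. Null modules correspond to
modules over the finite-dimensional preprojective algebra of $\Delta$.
Let $P_i$ be the projective cover of $\sigma_i$ among null modules, and
for dominant $\lambda$ put
$P_\lambda=\bigoplus_iP_i^{\oplus(\lambda,\sigma_i)}$.

\begin{lemma}\label{lem: projective}
Let $\lambda$ be the weight of $M_{!*}$. Then $\lambda$ is dominant and
$K(M)\cong P_\lambda$.
\end{lemma}

\begin{proof}
Let $N$ be null. By adjunction $\Hom(M_!,N)=0$, and every extension of
$M_!$ by $N$ splits. Hence
\[
\Hom(K(M),N)\cong\Ext^1(M_{!*},N).
\]
Since $M_{!*}$ is minimal, both $\Hom(M_{!*},N)$ and
$\Ext^2(M_{!*},N)=\Hom(N,M_{!*})^*$ vanish. So the right hand side is an
exact functor of $N$, and $K(M)$ is projective among null modules. The
module $\sigma_i$ has weight $-\sigma_i$, so \eqref{eqn: CY} gives
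$\dim\Hom(K(M),\sigma_i)=(\lambda,\sigma_i)$.
\end{proof}

Let $\fL(\lambda,\mu)$ be the projective variety of quotients of
$P_\lambda$ of class $\lambda-\mu$. Such a quotient is a preprojective
module with a framing that generates it. Thus $\fL(\lambda,\mu)$ is the
Lagrangian central fibre of the Nakajima quiver variety
$\fM(\lambda,\mu)$ of type $\Delta$, with framing $\lambda$ and dimension
vector $\lambda-\mu$ \cite{Nak94}. When nonempty, $\fM(\lambda,\mu)$ is
smooth of dimension $2d=(\lambda,\lambda)-(\mu,\mu)$.

\begin{lemma}\label{lem: fibre}
For every dominant $\lambda\in Q$,
\[
\sum_{\mu\in Q}\LL^{(\mu,\mu)/2}\,[\fL(\lambda,\mu)]\,\Phi(e^\mu)=1.
\]
\end{lemma}

\begin{proof}
We may assume $r\geq1$. We first check that
\begin{equation}\label{eqn: Poincare}
[\fL]=\sum_j\dim H_{2j}(\fL)\,\LL^j.
\end{equation}
Scaling all arrows defines a $\CC^*$-action on $\fM$ with projective
fixed locus. Every point has a limit at $0$, and the points with a limit
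at $\infty$ are those of $\fL$. Comparing the two Bia{\l}ynicki-Birula
decompositions gives $[\fL]=\LL^{2d}\,\mathbb{D}[\fM]$. Here
$\mathbb{D}$ is Bittner's involution \cite{Bi}, which sends the class of
a smooth connected projective variety $V$ to $\LL^{-\dim V}[V]$. Wyss
\cite{Wy} proved that $[\fM]$ is a rational function of $\LL$ in the
localization of $K_0(Var_\CC)$ at $\LL$ and all $\LL^i-1$. As
$\mathbb{D}$ extends to this localization, $[\fL]$ is a polynomial in
$\LL$. The cohomology of $\fL$ is pure, because $\fL$ is projective and
its inclusion in the smooth variety $\fM$ is a homotopy equivalence. This
proves \eqref{eqn: Poincare}.

Now let $\fg$ be the simple Lie algebra of type $\Delta$, with highest
root $\theta$. We use three known results.
\begin{enumerate}
\item In the graded local Weyl module of $\fg[z]$ with highest weight
$\lambda$, the subspace of weight $\mu$ and degree $j$ has the same
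dimension as $H_{2(d-j)}(\fL(\lambda,\mu))$ (Kodera and Naoi \cite{KN}).
\item This Weyl module is isomorphic to the Demazure submodule of the
basic representation of $\widehat\fg$ that is generated over $\fg[z]$ by
the extremal vector of weight
$\Lambda_0+\lambda-\frac12(\lambda,\lambda)\delta$ (Fourier and
Littelmann \cite{FL}).
\item The character of a Demazure submodule is obtained from
$e^{\Lambda_0}$ by applying a sequence of Demazure operators
\cite[Chapter~8]{Ku}.
\end{enumerate}
Write $q^je^\mu$ for $e^{\Lambda_0+\mu+j\delta}$. By
\eqref{eqn: Poincare} and the first two results, the character of this
Demazure module is
\[
q^{-(\lambda,\lambda)/2}\sum_\mu q^{d}\,[\fL(\lambda,\mu)]\,e^\mu
=\sum_\mu\LL^{(\mu,\mu)/2}\,[\fL(\lambda,\mu)]\,e^\mu .
\]
Since $\Phi(1)=1$, it remains to prove that $\Phi\circ D_i=\Phi$ for each
Demazure operator $D_i$ on $\ZZ[q^{\pm1}][Q]$.

For $i\geq1$ put $a=e^{\sigma_i}$ and $k=(\mu,\sigma_i)$. For $i=0$ put
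$a=qe^{-\theta}$ and $k=1-(\mu,\theta)$. The operator $D_i$ and the
shifted reflection $s_i$ are $\ZZ[q^{\pm1}]$-linear, and
\[
D_i(e^\mu)=e^\mu\,\frac{1-a^{-k-1}}{1-a^{-1}},\qquad
s_i(e^\mu)=e^\mu a^{-k-1}.
\]
We claim that $\Phi\circ s_i=-\Phi$. For $i\geq1$ this is immediate from
\eqref{eqn: Phi}, since $s_i$ reflects $\mu+\rho$. For $i=0$ we have
$s_0(e^\mu)=q^{-l}e^{\mu+l\theta}$, where $l=h+1-(\mu+\rho,\theta)$. The
vector $\mu+\rho+l\theta$ is the reflection of $\mu+\rho$ in $\theta$,
translated by $(h+1)\theta$. Its square length exceeds that of
$\mu+\rho$ by $2l(h+1)$. Hence $\Phi(e^{\mu+l\theta})=-q^l\Phi(e^\mu)$,
and the claim follows.

Finally, $D_i(e^\mu)-e^\mu$ equals $e^\mu(a^{-1}+\dots+a^{-k})$ if
$k\geq0$, and $-e^\mu(1+a+\dots+a^{-k-1})$ if $k<0$. Both expressions are
fixed by $s_i$, because $s_i(e^\mu a^j)=e^\mu a^{-k-1-j}$. So both are
killed by $\Phi$.
\end{proof}

By the Weyl--Kac formula, $\Phi$ is a constant term pairing with the
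character of the basic representation. Cherednik and Feigin \cite{CF}
evaluate this pairing on Demazure characters in the language of
$q$-Hermite polynomials.

\begin{lemma}\label{lem: transfer}
Let $Z$ be a variety carrying a family $(M_z)$ of $R$-modules of length
$n$. Let $Z_\mu$ be the variety of pairs $(z,N)$, where $z\in Z$ and $N$
is a quotient of $(M_z)_!$ of degree $n$ and weight $\mu$. Then
\[
[Z]=\sum_{\mu\in Q}\LL^{(\mu,\mu)/2}\,[Z_\mu]\,\Phi(e^\mu).
\]
\end{lemma}

\begin{proof}
Both sides are additive in $Z$, so we may stratify. Choose generators
$g_1,g_2,\dots$ of the $R$-module $S$. Then $K(M)$ consists of the
$v\in M_!$ such that every $g_jv$ has zero invariant part. We may
therefore assume that the $(M_z)_!$ form a vector bundle, that the
$K(M_z)$ form a subbundle, and that $(M_z)_{!*}$ has constant weight
$\lambda$. By Lemma~\ref{lem: projective} each $K(M_z)$ is isomorphic to
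$P_\lambda$. Extending the generators of one fibre to local sections
trivializes this family Zariski locally. Lemma~\ref{lem: minimal} now
gives $[Z_\mu]=[Z]\,[\fL(\lambda,\mu)]$, and we apply
Lemma~\ref{lem: fibre}.
\end{proof}

\section{The main argument}

We first apply Lemma~\ref{lem: transfer} to commuting varieties and then
to Hilbert schemes. The last subsection treats arbitrary subgroups of
$\GL_2(\CC)$.

\subsection{Proof of Theorem~\ref{thm: ADE}/Theorem~\ref{thm: Jordan}}
\label{subsec: main}

In type $A_r$ we have $X=x^{r+1}$, $Y=y^{r+1}$ and $Z=xy$, and we mark an
equivariant module $N$ with $\tvec^\alpha$, where $\alpha$ is the Jordan
type of $X$ on $N^\Gamma$. In types $D$ and $E$ we set $t_k=t^k$ and mark
$N$ with $t^n$, where $n$ is its degree. In all types we also mark a
module of weight $\mu$ with $\LL^{(\mu,\mu)/2}e^\mu$. Let $\mathcal{A}$,
$\mathcal{G}$ and $\mathcal{N}$ be the resulting generating series for
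the stacks of all, of generated, and of null equivariant modules.

Apply Lemma~\ref{lem: transfer} to $C_R(n)$, or to the pieces of the
constructible set $C_r(\alpha)$, and divide by $[\GL(n)]$. By
Lemma~\ref{lem: minimal}, the left hand side of either theorem equals
$\Phi(\mathcal{G})$. So we must prove that
\begin{equation}\label{eqn: G}
\mathcal{G}=\prod_{k=1}^\infty F(t_k).
\end{equation}

Every equivariant module $N$ lies in a unique exact sequence
\[
0\to N'\to N\to N''\to0
\]
with $N'$ generated and $N''$ null, and then $N^\Gamma=(N')^\Gamma$. Let
$\mu'$ and $\mu''$ be the weights of $N'$ and $N''$. By \eqref{eqn: CY}
we have $\Ext^2(N'',N')=\Hom(N',N'')^*=0$. So the stack of extensions,
$\Ext^1(N'',N')/\Hom(N'',N')$, has class $\LL^{-(\mu',\mu'')}$. This
cancels the cross term in $\LL^{(\mu'+\mu'',\mu'+\mu'')/2}$, and hence
\begin{equation}\label{eqn: A=GN}
\mathcal{A}=\mathcal{G}\cdot\mathcal{N}.
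\end{equation}

For $t_k=t^k$ the series $\mathcal{A}$ was computed by Mozgovoy
\cite{Moz}. We follow his method while keeping track of Jordan types.
Orient the extended Dynkin diagram, using in type $A$ the cyclic
orientation given by $x$. The preprojective structures on a
representation $V$ of this quiver form the vector space $\Ext^1(V,V)^*$
\cite{CB}. If $V$ has weight $\mu$, then
\[
\dim\End(V)-\dim\Ext^1(V,V)=\tfrac12(\mu,\mu).
\]
After the factor $\LL^{(\mu,\mu)/2}$ is absorbed, $\mathcal{A}$ is
therefore the generating series for the stack of pairs consisting of a
representation of the quiver and an endomorphism of it.

The representations are classified as follows \cite{DR}. For some $c$,
there is a full subcategory equivalent to the torsion sheaves on $\AA^1$
minus $c$ points. A sheaf of length $k$ has degree $k$ and weight $0$.
The indecomposable representations outside this subcategory are:
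\begin{itemize}
\item one of degree $0$ and weight $-\beta$, for each positive root
$\beta$;
\item one of degree $k$ and weight $\beta$, for each $k\geq1$ and
$\beta\in\Delta$;
\item $r+c$ of degree $k$ and weight $0$, for each $k\geq1$.
\end{itemize}
In types $D$ and $E$ the last number arises by removing $c+1$ points from
the $\PP^1$ of tubes, among them the exceptional ones, whose ranks $p_i$
satisfy $\sum(p_i-1)=r-1$. In type $A$ we take $c=1$. The subcategory is
then the one where $x$ is invertible, the coordinate on $\AA^1$ is $X$,
and the listed representations are the nilpotent strings. On the
invariant part of a string of degree $k$, the operator $X$ has a single
Jordan block, of size $k$.

By \eqref{eqn: Aut}, maps between different summands contribute equally
to endomorphisms and to automorphisms. So $\mathcal{A}$ is a product,
with one factor for the subcategory and one for each listed
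indecomposable. An indecomposable marked with the monomial $u$
contributes
\[
\sum_{m=0}^\infty\frac{[\End(m)]}{[\GL(m)]}\,u^m=\frac1{(u)_\infty}.
\]
Torsion sheaves on all of $\AA^1$ would contribute the series
\eqref{eqn: BM}, and those supported at one point would contribute
$\prod_k(t_k)_\infty^{-1}$. The factor for the subcategory is thus
$\prod_k(\LL t_k)_\infty^{-1}(t_k)_\infty^{c}$. Altogether,
\[
\mathcal{A}=\prod_{\beta>0}\frac1{(e^{-\beta})_\infty}\,
\prod_{k=1}^\infty F(t_k).
\]
The first product is the part of degree $0$, which is $\mathcal{N}$. It
is an invertible power series in the $e^{-\sigma_i}$, so
\eqref{eqn: A=GN} gives \eqref{eqn: G}. \qed

\begin{remark}
Set $t_1=t$ and $t_k=0$ for $k>1$ in Theorem~\ref{thm: Jordan}, so that
$X$ is semisimple. The left hand side can then be computed directly. The
modules with $X=0$ are the $\CC[Y,Z]/(Z^{r+1})$-modules, which contribute
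$\prod_{i=1}^{r+1}(t^i)_\infty^{-1}$. Those with $X$ invertible
contribute $(t)_\infty/(\LL t)_\infty$. In this case the theorem says
that
\[
\Phi\Big(\prod_{\beta\in\Delta}\frac{1}{(te^\beta)_\infty}\Big)
=\prod_{i=2}^{r+1}\frac{(t)_\infty}{(t^i)_\infty},
\]
which is a form of Cherednik's difference Macdonald--Mehta identity
\cite{Ch} in type $A_r$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm: Hilb}}

For a smooth surface the theorem is G\"ottsche's formula \cite{Go}. In
general, the left hand side is the product of the series for the smooth
locus and of one punctual series for each singular point. The punctual
series depends only on the complete local ring. It is therefore enough
to treat $\Sigma=\Spec R$ with $\Gamma\subset\SL_2(\CC)$.

Apply Lemma~\ref{lem: transfer} to $Z=\Hilb^n(\Sigma)$. For an ideal
$I\subset R$ we have $(R/I)_!=S/IS$. So $Z_\mu$ maps bijectively to the
variety of $\Gamma$-invariant ideals $J\subset S$ such that $S/J$ has
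degree $n$ and weight $\mu$; the inverse is given by $I=J\cap R$. This is
a quiver variety of affine type. It is empty if $n<(\mu,\mu)/2$, and
otherwise it is diffeomorphic to
$\Hilb^{n-(\mu,\mu)/2}(\widetilde\Sigma)$, which is itself a quiver
variety \cite{NakRefl,Kuz}. Both varieties are smooth with pure
cohomology, and their classes are polynomials in $\LL$ by \cite{Wy} and
\cite{Go}. These polynomials are determined by the Betti numbers, so they
agree. Lemma~\ref{lem: transfer} now reads
\[
\sum_n[\Hilb^n(\Sigma)]\,t^n
=\Theta_\Delta(t)\sum_n[\Hilb^n(\widetilde\Sigma)]\,t^n,
\]
and G\"ottsche's formula completes the proof. \qed

\begin{remark}
In type $A_1$,
\[
\Theta_\Delta(t)=\sum_{j\in\ZZ}\LL^{-3j^2-j}
\big((\LL t)^{9j^2}-(\LL t)^{(3j+1)^2}\big)
=1-\LL t-\LL^2t^4+\cdots.
\]
For instance, the ideals of colength $4$ supported at the vertex of the
quadric cone have class $1+\LL+2\LL^2+3\LL^3+2\LL^4$. One can confirm
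this by sorting them by Hilbert function.

To obtain the specialization in Remark~\ref{rem: GNS}, let $\chi_\lambda$
be an irreducible character of $\fg$ with $\lambda\in Q$. It arises from
$e^\lambda$ by Demazure operators, so
$\Phi(\chi_\lambda)=\Phi(e^\lambda)$. At $q=1$ this is a function of
$\lambda+\rho$ that is anti-invariant under $W\ltimes(h+1)Q$. By Weyl's
formula, so is the value of $\chi_\lambda$ at $\exp(2\pi i\rho/(h+1))$.
The two functions agree, because $\rho$ is the only point of $\rho+Q$
inside the fundamental alcove. Hence at $\LL=1$ the series
$\Theta_\Delta$ becomes
$\sum_\mu e^{2\pi i(\rho,\mu)/(h+1)}\,t^{(\mu,\mu)/2}$, as in \cite{GNS}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm: all}}

The duality \eqref{eqn: CY} is now twisted by the determinant, and the
proof of Lemma~\ref{lem: projective} breaks down. We will instead count
minimal modules by inclusion and exclusion. Dividing first by the
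subgroup generated by reflections, we may assume that $\Gamma$ acts
freely away from the origin. If $\Gamma$ is abelian, we take it to be
diagonal. If not, it has an irreducible representation of dimension $2$,
so its order is even and it contains $-1$.

Let $U=\CC x\oplus\CC y$ and $\tau=\det U$. For an equivariant map
$p:V_1\to V_0$ between representations of $\Gamma$, put
\[
E=\Hom_\Gamma(U\otimes V_0,V_1),\qquad
Y_p=\{(A,B)\in E: ApB=BpA\},
\]
where $A,B:V_0\to V_1$ are the components along $x$ and $y$. This
equation also describes sheaves on the blown-up plane \cite{NY}.

\begin{lemma}\label{lem: Yp}
The class $[Y_p]$ is Tate.
\end{lemma}

\begin{proof}
\emph{Step 1: dualizing the equation.} We split $E=E'\oplus E''$. If
$\Gamma$ is diagonal, let $E'$ and $E''$ be the components along $x$ and
$y$. Otherwise, let $E'$ consist of the maps from the even part of $V_0$
to the odd part of $V_1$, with parity taken with respect to
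$-1\in\Gamma$, and let $E''$ consist of the maps from odd to even. In
both cases $ApB-BpA$ is a bilinear map
\[
E'\times E''\to H^*,\qquad H=\Hom_\Gamma(V_1,\tau\otimes V_0).
\]
Fix $a=(A,B)\in E'$. The resulting map $E''\to H^*$ has the same rank as
its transpose. By cyclicity of the trace, the kernel of the transpose
consists of the $z\in H$ that satisfy
\begin{equation}\label{eqn: dual}
zAp=pAz,\qquad zBp=pBz.
\end{equation}
So, up to a power of $\LL$, the class $[Y_p]$ equals the class of the
variety of pairs $(z,a)\in H\times E'$ satisfying \eqref{eqn: dual}.
Divide by the automorphism group of $p$. It then suffices to prove that
the stack of such triples $(p,z,a)$, with $p$ in a fixed isomorphism
class, has a Tate class.

\emph{Step 2: reduction to invertible $p$ and $z$.} The pencil $(p,z)$ is
a representation of a disjoint union of quivers of type $\widetilde A$,
whose arrows are alternately components of $p$ and of $z$. It therefore
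decomposes as $\mathcal{D}\oplus\mathcal{P}$, where $p$ and $z$ are both
invertible on $\mathcal{P}$ and $\mathcal{D}$ is a sum of strings. There
are finitely many possibilities for $\mathcal{D}$ up to isomorphism, and
each determines the isomorphism class of $p$ and the dimension vector of
$\mathcal{P}$. Fix one of them.

For a string $(p',z')$ in $\mathcal{D}$, the maps $z'-cp'$ with
$c\in\CC^*$ are either all injective or all surjective. Write
$\mathcal{P}=(p'',z'')$. Forgetting $\Gamma$ and putting $\mathcal{P}$ in
triangular form, we see that each of the linear operators
\[
u\mapsto z'up''-p'uz'',\qquad u\mapsto z''up'-p''uz'
\]
is injective for all $\mathcal{P}$ or surjective for all $\mathcal{P}$.
These operators are equivariant once their targets are twisted by $\tau$.
So their kernels, as representations of $\Gamma$, do not depend on
$\mathcal{P}$. In the nonabelian case this applies separately to the even
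and odd parts of $\mathcal{P}$.

The invariants of these kernels make up $\Hom(\mathcal{P},\mathcal{D})$
and $\Hom(\mathcal{D},\mathcal{P})$. The same kernels determine the
off-diagonal blocks of the solutions $a$ of \eqref{eqn: dual}. All these
spaces thus have constant dimension. By \eqref{eqn: Aut}, the triples
with the given $\mathcal{D}$ have class
\[
\LL^e\,[\mathcal{I}]\,/\,[\Aut\mathcal{D}]
\]
for some integer $e$. Here $\mathcal{I}$ is the stack of triples of the
complementary dimension in which $p$ and $z$ are invertible.

\emph{Step 3: the invertible part.} Use $p$ to identify $V_0$ and $V_1$
with a single space $V$. Then $(V,a)$ is a representation of a quiver
whose vertices are the irreducible representations of $\Gamma$. If
$\Gamma$ is diagonal, this quiver is an oriented cycle. Otherwise it is
bipartite, and twice the dimension of each vertex is the sum of the
dimensions of its neighbours, counted with multiplicity. In both cases
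its components are of extended Dynkin type. Equation~\eqref{eqn: dual}
says that $z$ is an isomorphism from $(V,a)$ to $\tau\otimes(V,a)$.

We use the classification of \cite{DR} again. There is a curve
$\mathcal{C}$, a finite disjoint union of open subsets of $\AA^1$, such
that every representation is the sum of a torsion sheaf on $\mathcal{C}$
and a remainder, with finitely many remainders in each dimension. After
shrinking $\mathcal{C}$, the functor $\tau\otimes-$ induces an
automorphism of $\mathcal{C}$ of finite order, and the quotient map
$\mathcal{C}\to\mathcal{C}'$ is \'etale. A torsion sheaf is uniquely of
the form $\bigoplus_j\mathcal{O}_{D_j}$ with $D_1\geq D_2\geq\cdots$. It
is isomorphic to its twist by $\tau$ exactly when each $D_j-D_{j+1}$ is
pulled back from $\mathcal{C}'$.

The $\tau$-invariant isomorphism classes of a given dimension therefore
occur exactly once in a family over a variety $T$ which is a finite
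disjoint union of products of symmetric powers of components of
$\mathcal{C}'$. These components are rational curves, so $[T]$ is Tate.
After stratifying $T$, the possible maps $z$ form a torsor under the
automorphism group of the family. This is the unit group of a bundle of
algebras, so the torsor is Zariski locally trivial. Its class over $T$
cancels that of the group, as in \cite[\S3.1]{BM}, and
$[\mathcal{I}]=[T]$.
\end{proof}

We can now prove the theorem. Since $\Gamma$ acts freely away from the
origin, the simple null modules are the nontrivial irreducible
representations, with $x=y=0$. So an equivariant module $N$ is minimal
exactly when $\Gamma$ acts trivially on both $\ker x\cap\ker y$ and
$N/(x,y)N$. For a representation $V$ with multiplicities $v_\sigma$, put
\[
\mathfrak{m}(V)=\prod_{\sigma\text{ nontrivial}}
(-1)^{v_\sigma}\LL^{\binom{v_\sigma}{2}}.
\]
The sum $\sum_j(-1)^j\LL^{\binom j2}[\Gr(j,s)]$ is $1$ for $s=0$ and $0$
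for $s>0$. We apply this identity to each nontrivial isotypic component
of $\ker x\cap\ker y$ and of $N/(x,y)N$.

Let $\mathcal{M}_{n,j}$ be the stack of $R$-modules of length $n$ whose
fibre at the origin has dimension $j$. For the corresponding minimal
module $N$, this fibre is $N/(x,y)N$. By Lemma~\ref{lem: minimal} and the
identity above, for each $i\geq0$ we have
\begin{equation}\label{eqn: Moebius}
\sum_j[\Gr(i,j)]\,[\mathcal{M}_{n,j}]
=\sum_{(V,V',V'')}\mathfrak{m}(V')\,\mathfrak{m}(V/V'')\,
\frac{[Y_p]}{[\Aut(V,V',V'')]}.
\end{equation}
The sum is over isomorphism classes of representations $V$ with two
subrepresentations $V'$ and $V''$, such that $V$, $V'$ and $V/V''$ have
invariants of dimension $n$, $0$ and $i$. We require $\dim V$ to be at
most $n$ times the number of generators of $S$ over $R$, which covers all
minimal modules of degree $n$ and makes the sum finite. The map $p$ is
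the natural map $V''\to V/V'$. Thus $Y_p$ is the variety of equivariant
module structures on $V$ for which $x$ and $y$ kill $V'$ and have image
in $V''$.

By Lemma~\ref{lem: Yp}, the right hand side of \eqref{eqn: Moebius} is
Tate. For $i=0$ the left hand side is $[C_R(n)]/[\GL(n)]$. This proves
that $[C_R(n)]$ is a polynomial in $\LL$.

As $i$ varies, \eqref{eqn: Moebius} is a unitriangular system, so every
$[\mathcal{M}_{n,j}]$ is Tate. The modules with $j=0$ are those supported
away from the origin. Dividing $\sum_n[\mathcal{M}_{n,1}]t^n$ by
$\sum_n[\mathcal{M}_{n,0}]t^n$ shows that the stack of cyclic modules of
length $n$ supported at the origin has a Tate class. Choosing a generator
multiplies this class by $\LL^{n-1}(\LL-1)$ and gives the punctual
Hilbert scheme. The complement of the origin in $\Spec R$ is smooth, with
polynomial class $[C_R(1)]-1$. By G\"ottsche's formula,
$[\Hilb^n(\Spec R)]$ is therefore a polynomial in $\LL$.

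Finally, let $\Gamma$ be generated by
$\operatorname{diag}(\zeta,\zeta^a)$, and put $X=x^m$. Each $R$-module is
canonically the sum of a part where $X$ is invertible and a part where
$X$ is nilpotent, and we treat these separately. We have
$R[X^{-1}]=\CC[X^{\pm1},yx^{-a}]$. As in \S\ref{subsec: main}, the
invertible part contributes
$\prod_k(t_k)_\infty/(\LL t_k)_\infty=\prod_k(1-\LL t_k)^{-1}$.

For the nilpotent part we use \eqref{eqn: Moebius} with $i=0$, imposing
on both sides that $x$ is nilpotent and that $X$ has a given Jordan type
on the invariants. On $Y_p$ this is a condition on the isomorphism class
of $(p,A)$, because $X$ acts on $V^\Gamma=(V/V')^\Gamma$ as $(pA)^m$. The
pair $(p,A)$ is a nilpotent representation of an oriented cycle with $2m$
vertices. So the possible maps $A$ form finitely many orbits under
$\Aut(p)$, each with a Tate class. Over each orbit the solutions $B$ of
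$ApB=BpA$ form a vector bundle. Every term of the sum is therefore Tate,
which proves the last assertion. \qed

\end{document}
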